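\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thms}{Theorem}[section]
\newtheorem{lms}[thms]{Lemma}
\newtheorem{props}[thms]{Proposition}
\newtheorem{cor}[thms]{Corollary}

\begin{document}

\begin{center}
{\Large The complete independence of the Elliott invariant\\[1mm]
and stable rank for simple $C^*$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every stably finite, unital $C^*$-algebra $A$ covered by the classification theorem has
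stable rank one. We show that for every such $A$ and every $s\in\{2,3,\ldots,\infty\}$ there
is a simple, unital, separable, approximately subhomogeneous $C^*$-algebra which has the
Elliott invariant of $A$ and has stable rank exactly $s$. It also agrees with $A$ on every
continuous, homotopy invariant functor. Thus a weakly unperforated Elliott invariant with
non-empty trace simplex places no restriction on the stable rank, even when it is augmented by
$\mathrm{K}$-theory with coefficients and the Murray--von Neumann semigroup.
\end{abstract}

\section{Introduction}

The Elliott invariant $\Ell(A)$ of a unital $C^*$-algebra $A$ consists of its scaled, ordered
$\mathrm{K}$-theory, its simplex of tracial states $\mathrm{T}A$, and the pairing between the
two. Call $A$ \emph{classifiable} if it is unital, simple, separable and nuclear, satisfies the
UCT, and absorbs the Jiang--Su algebra $\JS$ of \cite{JS}. Such algebras are determined by
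$\Ell(-)$ (see \cite{GLN,CGSTW}). The invariants of the stably finite ones are exactly those
made up of a countable, simple, weakly unperforated ordered group with order unit, a countable
abelian group, a non-empty metrisable Choquet simplex, and a continuous affine surjection from
the simplex onto the state space of the first group (\cite{Ell,GLN}). We call these invariants
\emph{admissible}. Write $\sr(A)$ for Rieffel's stable rank (\cite{Rie}). A simple, unital,
finite, $\JS$-stable algebra has stable rank one (\cite{Ror}).

Villadsen constructed simple, stably finite, nuclear $C^*$-algebras of every stable rank
(\cite{V2}), and Mortari obtained such algebras with prescribed trace simplex (\cite{Mor}).
Neither construction prescribes the $\mathrm{K}$-theory. Toms showed in \cite{T1} that higher
stable rank is compatible with weak unperforation. For each $n>2$ he produced an algebra with
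$\mathrm{K}_0$-group $(\Z,\Z^+,1)$ whose stable rank is either $n+1$ or $n+2$, and he later
proved that an algebra from the same construction has cancellation of projections (\cite{T2}).
Other families of non-isomorphic algebras with a common invariant appear in \cite{T3,T4,HP}.
These too have particular invariants, and they are distinguished by comparison theory.

Our main result shows that every admissible invariant occurs with every stable rank.

\begin{thms}\label{main}
Let $A$ be a stably finite classifiable $C^*$-algebra, and let $n\in\{1,2,\ldots,\infty\}$.
There is a simple, unital, separable, approximately subhomogeneous (ASH) $C^*$-algebra $B_n$
such that
\[
\sr(B_n)=n+1\qquad\text{and}\qquad \Ell(B_n)\cong\Ell(A).
\]
Moreover, $\Phi(B_n)\cong\Phi(A)$ for every homotopy invariant functor $\Phi$ on separable unital
$C^*$-algebras which commutes with sequential inductive limits. The algebra $B_n$ is not
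$\JS$-stable, and $B_n\otimes\JS\cong A$.
\end{thms}

Since $A$ itself has stable rank one, we obtain the following.

\begin{cor}
For every admissible invariant and every $s\in\{1,2,\ldots,\infty\}$ there is a simple, unital,
separable, nuclear, infinite-dimensional, stably finite $C^*$-algebra with that Elliott
invariant and with stable rank $s$.
\end{cor}

For instance, the invariants of $\JS$, of the UHF algebras, and of the irrational rotation
algebras all occur with every stable rank. Toms raised in \cite{T1} the possibility that
$\mathrm{K}$-theory with coefficients or the Murray--von Neumann semigroup might recover the
stable rank. By Theorem \ref{main}, neither does so over any admissible invariant.

The lower bound for $\sr(B_n)$ comes from Villadsen's Euler class obstruction and his twisted
point evaluations (\cite{V2}), used together with Cartesian powers as in \cite{V1}. The idea of
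hiding the high-dimensional part of the spectrum from $\mathrm{K}$-theory and other homotopy
invariant functors comes from \cite{EV,T1,T3}. The new difficulty is that all the projections
of $A$ must eventually be realised over this high-dimensional part. If $A$ is UHF, for example,
we must complete a vector bundle $V$ to a multiple $V\oplus L\cong kW$ of another bundle, for
large $k$. To preserve the obstruction, a high power of the Euler class of $L$ must not
annihilate it. Proposition \ref{complete} solves this problem, and its analogue for a general
ordered group, when $V$ is replaced by a large Cartesian power.

The paper is organised as follows. Section 2 collects known results. Section 3 proves the
completion result for vector bundles, and section 4 uses it to construct $B_n$. In section 5 we
verify that $B_n$ has the stated properties.

\section{Background and essential results}

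All homomorphisms and representations are unital, and $\simeq$ denotes homotopy. Vector bundles
are complex, Hermitian, and of constant rank. We write $\underline{\C}$ for the trivial line
bundle, $kV$ for the direct sum of $k$ copies of $V$, and $\End(V)$ for the $C^*$-algebra of
endomorphisms of $V$. Cohomology is singular, with rational coefficients. Integer vectors are
ordered co-ordinatewise, $|w|$ is the sum of the co-ordinates of $w$, and the $\mathbf{e}_s$
are the standard basis vectors. We put $\Z_+=\{0,1,2,\ldots\}$.

A \emph{cell algebra} is obtained from a finite-dimensional $C^*$-algebra $F$ by finitely many
steps of the form
\[
D\ \longmapsto\ \{(a,f)\in D\oplus \mathrm{C}(\mathbb{D}^e,\mathrm{M}_r)\ |\
f|_{S^{e-1}}=\varphi(a)\},
\]
where $\mathbb{D}^e$ is the closed ball of real dimension $e\geq1$ and $\varphi$ is a
homomorphism. The irreducible representations which factor through $F$ are its
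\emph{vertices}. A tensor product of cell algebras is a cell algebra whose cells are the
products of cells (cf.\ \cite[\S11]{Ped}). We need two elementary properties.
\begin{itemize}
\item[(C1)] Every finite-dimensional representation is homotopic to a direct sum of vertices.
(Move each point of a cell to the boundary, and use induction.)
\item[(C2)] If $\sigma$ is a vertex and $\psi$ is a homomorphism into the cell algebra, then every
homotopy starting at $\sigma\psi$ lifts to a homotopy starting at $\psi$. (Lift to $F$, and then
over each cell by retracting $\mathbb{D}^e\times[0,1]$ onto
$\mathbb{D}^e\times\{0\}\cup S^{e-1}\times[0,1]$.)
\end{itemize}

The next statement combines the classification theorem with the range theorem of Elliott
(\cite{Ell}), in the form of \cite[I, Theorem 13.50]{GLN}. The building blocks are also
described in \cite[\S2.1]{Li}.

\begin{thms}\label{range}
Classifiable $C^*$-algebras with isomorphic Elliott invariants are isomorphic. Every stably
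finite classifiable $C^*$-algebra is an inductive limit, with injective connecting maps, of cell
algebras whose cells have dimension at most three.
\end{thms}

We regard $a\in D^n$ as a column, with the operator norm, and write $\Lg_n(D)$ for the set of
left invertible columns. Thus $\sr(D)\leq n$ if and only if $\Lg_n(D)$ is dense in $D^n$.

\begin{thms}[{\cite[Corollary 3.7 and Proposition 3.8]{Br}, \cite[Theorem 5.1]{Rie}}]\label{upper}
Let $D$ be a separable subhomogeneous $C^*$-algebra with a finite composition series. Suppose
that each subquotient is homogeneous, of some degree $r$, with spectrum of dimension at most
$2nr+1$. Then $\sr(D)\leq n+1$. An inductive limit of $C^*$-algebras of stable rank at most
$n+1$ has stable rank at most $n+1$.
\end{thms}

Let $E$ be a bundle over $X$, and let $\zeta$ be a section with no zero on $Y\subseteq X$. The
relative Euler class $e(E,\zeta)\in \mathrm{H}^{2\rank E}(X,Y)$ is the pull-back of the Thom
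class by $\zeta$. It is natural, is invariant under homotopies of $\zeta$ which have no zero on
$Y$, and vanishes if $\zeta$ has no zero on $X$. It is multiplicative for external direct sums
over CW pairs, and $e(E\oplus E',\zeta\oplus0)=e(E,\zeta)e(E')$.

Now let $V$ be a bundle over a finite CW complex $X$, and view $a\in\End(V)^n$ as a bundle map
$V\to nV$. Say that $a$ is \emph{obstructed} if there are a subcomplex $Y$ and a unit section $v$
of $V$ such that $\|av\|>1$ on $Y$ and $e(nV,av)\neq0$ in $\mathrm{H}^*(X,Y)$. The following is a
form of \cite[Theorem 7]{V2}.

\begin{lms}\label{obst}
If $a$ is obstructed, then $\mathrm{dist}(a,\Lg_n(\End(V)))\geq1$.
\end{lms}

\begin{proof}
Suppose that $a'$ is left invertible and $\|a-a'\|<1$. Then $a'v$ has no zero on $X$, and the
linear homotopy from $av$ to $a'v$ has no zero on $Y$. Hence $e(nV,av)=0$.
\end{proof}

\section{Completing vector bundles}

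Let $S$, $S'$ and $T$ be non-empty finite sets. Let $m^0:\Z^S\to\Z^{S'}$ and $m:\Z^S\to\Z^T$ be
matrices with entries in $\Z_+$, and let $\nu\in\Z^S$ have positive entries. Assume that no column
of $m$ is zero, that $\ker m=\ker m^0$, and that
\begin{equation}\label{mono}
mc'\leq mc\leq m\nu\quad\Longrightarrow\quad m^0c'\leq m^0c\qquad\qquad(c,c'\in\Z_+^S).
\end{equation}
(The division problem of the introduction is the case $m^0=(1)$, $m=(k)$.)

\begin{props}\label{complete}
Let $W_r$, $r\in S'$, be bundles over a finite CW complex $X$, each containing
$\underline{\C}$. There are an integer $M\geq1$, a fibre bundle
$p=(p_1,\ldots,p_M):\mathcal{E}\to X^M$ whose fibre is a compact manifold, and bundles $W_t^+$
$(t\in T)$ and $L_s$ $(s\in S)$ over $\mathcal{E}$, with the following properties.
\begin{itemize}
\item[\rm(i)] Each $W_t^+$ contains $\underline{\C}$, and for each $s\in S$,
\[
\bigoplus_{t\in T}m_{ts}W_t^+\ \cong\ L_s\oplus\bigoplus_{l=1}^M\bigoplus_{r\in S'}m^0_{rs}\,p_l^*W_r.
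\]
\item[\rm(ii)] For every subcomplex $Y\subseteq X^M$, the map
\[
\mathrm{H}^*(X^M,Y)\to \mathrm{H}^*(\mathcal{E},p^{-1}Y),\qquad
u\mapsto p^*(u)\prod_{s\in S}e(L_s)^{\nu_s},
\]
is injective.
\end{itemize}
\end{props}

The proof depends on an interpolation lemma for polynomials, which we give first.

Let $I$ be a non-empty finite set, let $x=(x_i)_{i\in I}$ be variables, and let $Q\subseteq\Q[x]$
be the subalgebra generated by the differences $x_i-x_{i'}$. For a partition $\pi$ of $I$, let
$\p_\pi$ be the ideal of $Q$ generated by the $x_i-x_{i'}$ with $i$ and $i'$ in a common block.
Write $\pi\leq\pi'$ if $\pi$ refines $\pi'$, and $\hat1$ for the partition with one block. Note that
$\p_\pi+\p_{\pi'}=\p_{\pi\vee\pi'}$.

If $R$ is a commutative $\Q$-algebra, then $R[x]=(R\otimes Q)[x_i]$ for each $i$. Call an element
of $R[x]$ \emph{monic} if it is monic as a polynomial in $x_i$ over $R\otimes Q$. This does not
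depend on $i$. We use the same symbol for an ideal of $Q$ and for its extension to $R[x]$.

\begin{lms}\label{interp}
There is an integer $\Lambda\geq1$, depending only on $I$, with the following property. Let $R$ be
a commutative $\Q$-algebra, and let $N_\pi\in R[x]$ be monic polynomials such that
\[
N_{\pi'}\in(N_\pi)+\p_{\pi'}^{\Lambda}\qquad\text{whenever }\pi\leq\pi'.
\]
Then there is $\Sigma\in R[x]$ such that $\Sigma\equiv N_{\hat1}$ modulo $\p_{\hat1}$, and
$\Sigma\in(N_\pi)+\p_\pi$ for every $\pi$.
\end{lms}

\begin{proof}
List the partitions as $\pi_1=\hat1,\pi_2,\ldots,\pi_h$, so that each comes before its proper
refinements. We choose integers $\Lambda_1\geq\cdots\geq\Lambda_h=1$ by downward induction. Given
$\Lambda_k$ with $k\geq2$, put $J_k=\bigcap_{l<k}\p_{\pi_l}^{\Lambda_k}$, and take a primary
decomposition of $\p_{\pi_k}^{\Lambda_k}+J_k$ in the Noetherian ring $Q$. The radical of a primary
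component $\mathfrak q$ is prime, so it contains $\p_{\pi_k}$ and some $\p_{\pi_l}$ with $l<k$. It
therefore contains $\p_{\pi(\mathfrak q)}$, where $\pi(\mathfrak q)=\pi_k\vee\pi_l$. This partition is
coarser than $\pi_k$ and comes before it in the list. Choose $\Lambda_{k-1}\geq\Lambda_k$ so that
$\p_{\pi(\mathfrak q)}^{\Lambda_{k-1}}\subseteq\mathfrak q$ for every component $\mathfrak q$. Finally,
put $\Lambda=\Lambda_1$.

We construct $\Sigma_k\equiv N_{\hat1}$ modulo $\p_{\hat1}$ such that
$\Sigma_k\in(N_{\pi_l})+\p_{\pi_l}^{\Lambda_k}$ for all $l\leq k$. Take $\Sigma_1=N_{\hat1}$. Given
$\Sigma_{k-1}$, for each component $\mathfrak q$ as above we have
\[
\Sigma_{k-1}\in(N_{\pi(\mathfrak q)})+\p_{\pi(\mathfrak q)}^{\Lambda_{k-1}}\subseteq(N_{\pi_k})+\mathfrak q.
\]
Since $N_{\pi_k}$ is monic, $\mathcal{M}=R[x]/(N_{\pi_k})$ is a free $Q$-module, and so
$\bigcap\mathfrak q\mathcal{M}=(\bigcap\mathfrak q)\mathcal{M}$. Hence
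$\Sigma_{k-1}\in(N_{\pi_k})+\p_{\pi_k}^{\Lambda_k}+J_k$. Subtracting the term which lies in $J_k$
gives $\Sigma_k$. Take $\Sigma=\Sigma_h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complete}]
\emph{Step 1: Numerical data.} Put $d=m\nu$, and consider the vectors $w\in\Z_+^T$ with $w\leq d$.
Call such a vector \emph{tight} if it lies in $m(\Z_+^S)$. Since $\ker m=\ker m^0$, there is a linear
map $\mu=(\mu_r):\Q^T\to\Q^{S'}$ with $\mu m=m^0$. Put $\alpha=\sum_r\mu_r$. On tight vectors each
$\mu_r$ takes values in $\Z_+$, and is monotone by (\ref{mono}). The equality of the kernels
then shows that $\alpha(w')\leq\alpha(w)-1$ whenever $w'\leq w$ are distinct tight vectors.

Let $\bar\mu_r(w)$ and $\bar\alpha(w)$ be the maxima of $\mu_r$ and $\alpha$ over the tight vectors
$w'\leq w$. These functions are superadditive, and they agree with $\mu_r$ and $\alpha$ on tight
vectors. Put $\delta=1/(|d|^2+1)$, and
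\[
\beta(w)=\begin{cases}\alpha(w)&\text{if $w$ is tight,}\\
\bar\alpha(w)+\delta|w|^2&\text{otherwise.}\end{cases}
\]
Then $\beta(w)\geq\delta$ for $w\neq0$. Furthermore, if $w=w_1+\cdots+w_k$, where $k\geq2$ and the
$w_l$ are non-zero and not all tight, then
\begin{equation}\label{gap}
\beta(w)\geq\delta+\sum_l\beta(w_l).
\end{equation}
If $w$ is not tight, this follows from $|w|^2>\sum|w_l|^2$. If $w$ is tight, choose tight
$w_l'\leq w_l$ with $\alpha(w_l')=\bar\alpha(w_l)$. Then $\sum w_l'\neq w$, so
$\sum\bar\alpha(w_l)\leq\alpha(w)-1$, while $\delta\sum|w_l|^2\leq1-\delta$.

\medskip
\emph{Step 2: Chern polynomials.} There are a product $P_0$ of complex Grassmannians, with
tautological bundles $U_r$ $(r\in S')$, and a map $X\to P_0$ which pulls
$\underline{\C}\oplus U_r$ back to $W_r$. Put $C=1+\dim_\C P_0$. Let $I$ be a set with a colouring
$i\mapsto t(i)\in T$ in which exactly $d_t$ elements have colour $t$, and let $\Lambda$ be given by
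Lemma \ref{interp}. Choose $M$ so that $M\mu$ is an integer matrix and $M\delta$ is an integer
greater than $C\Lambda$. Put $P=P_0^M$ and $R=\mathrm{H}^*(P)$. Let $U_r^{\times M}$ be the direct sum
of the $M$ pull-backs of $U_r$ to $P$, and put
\[
V_s=\bigoplus_r m^0_{rs}\,(M\underline{\C}\oplus U_r^{\times M}).
\]

The Chern polynomial of a bundle $E$ is the monic polynomial
\[
c_E(z)=\sum_kc_k(E)z^{\rank E-k}
=z^{\rank E}\exp\Big(\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\mathrm{ch}_k(E)\,z^{-k}\Big).
\]
Its constant term is $e(E)$. Let $\gamma_r$ and $g_s$ be the Chern polynomials of $U_r^{\times M}$
and $V_s$. Let $\mathcal{U}$ be the group of units of $R[z,z^{-1}]$ of the form
\[
z^a\exp(b_1z^{-1}+\cdots+b_{C-1}z^{-(C-1)}),\qquad a\in\Z,\quad b_k\in R\text{ nilpotent}.
\]
Since the Chern character is additive, $\gamma_r\in\mathcal{U}$. The point here is that $C$ does not
depend on $M$.

For $w\in\Z_+^T$ with $w\leq d$, define
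\[
F_w=z^{M\alpha(w)}\prod_r\gamma_r^{\mu_r(w)},\qquad\qquad
G_w=z^{M\beta(w)}\prod_r\gamma_r^{\bar\mu_r(w)}.
\]
Rational powers are taken by means of the exponential formula. They lie in $\mathcal{U}$ because
$M$ divides $\deg\gamma_r$. Thus $F_w,G_w\in\mathcal{U}$, and $F_{w+w'}=F_wF_{w'}$. Each $G_w$ is a
monic polynomial, divisible by $z^{C\Lambda}$ if $w\neq0$. If $w$ is tight, then $G_w=F_w$. In
particular, $G_{m\mathbf{e}_s}=g_s$ and $G_d=\prod_sg_s^{\nu_s}$.

\medskip
\emph{Step 3: Interpolation.} For $b\subseteq I$ let $w(b)=\sum_{i\in b}\mathbf{e}_{t(i)}$. We claim
that there is $\Sigma\in R[x]$, invariant under colour-preserving permutations of the variables,
such that:
\begin{itemize}
\item[(a)] each $x_i$ divides $\Sigma$;
\item[(b)] if $w(b)=m\mathbf{e}_s$, then setting $x_i=z$ for all $i\in b$ turns $\Sigma$ into a
multiple of $g_s(z)$;
\item[(c)] $\Sigma(z,\ldots,z)=\prod_sg_s(z)^{\nu_s}$.
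\end{itemize}

For non-empty $b\subseteq I$, let $\mathcal{R}_b$ be the quotient of $R[x_i:i\in b]$ by the
$\Lambda$th power of the ideal generated by the differences of these variables. Let $y_b$ be one of
the variables. Then $\mathcal{R}_b$ embeds in $\mathcal{R}_b[y_b^{-1}]$, in which every $x_i$,
$i\in b$, is invertible. Let $H_b\subseteq\mathcal{R}_b[y_b^{-1}]$ consist of the elements
\[
1+\sum_{\kappa\in\Z_+^b,\ 0<|\kappa|<\Lambda}\eta_\kappa(y_b^{-1})\prod_{i\in b}(x_i-y_b)^{\kappa_i},
\]
where $\eta_\kappa$ is a polynomial over $R$ of degree at most $C|\kappa|$ with no constant term.
This is a multiplicative group, and $y_b^{C\Lambda}H_b\subseteq\mathcal{R}_b$. For $F\in\mathcal{U}$ and
$k\geq1$, induction shows that $F^{(k)}/F$ is a polynomial in $z^{-1}$ of degree at most $Ck$ with no
constant term. Taylor's formula therefore gives
\begin{equation}\label{taylor}
F(x_i)\in F(y_b)H_b\qquad(F\in\mathcal{U},\ i\in b).
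\end{equation}
Define an element of $\mathcal{R}_b[y_b^{-1}]$ by
\begin{equation}\label{Nb}
N_b=\begin{cases}\prod_{i\in b}F_{\mathbf{e}_{t(i)}}(x_i)&\text{if $w(b)$ is tight,}\\
G_{w(b)}(y_b)&\text{otherwise.}\end{cases}
\end{equation}
In both cases $N_b\in G_{w(b)}(y_b)H_b$, by (\ref{taylor}). Since $z^{C\Lambda}$ divides $G_{w(b)}$,
the element $N_b$ is represented by a monic polynomial in $R[x_i:i\in b]$, which we also call $N_b$.
It becomes $G_{w(b)}(z)$ when all its variables are set equal to $z$.

Put $N_\pi=\prod_{b\in\pi}N_b$. To verify the hypothesis of Lemma \ref{interp}, it suffices to show
that $\prod_lN_{b_l}$ divides $N_b$ in $\mathcal{R}_b$ whenever $b$ is partitioned into blocks
$b_1,\ldots,b_k$ with $k\geq2$. The formula (\ref{Nb}) for $N_{b_l}$ remains valid in
$\mathcal{R}_b[y_b^{-1}]$. If all the $w(b_l)$ are tight, then so is $w(b)$, and
$N_b=\prod_lN_{b_l}$ in $\mathcal{R}_b$. Otherwise, by (\ref{taylor}),
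\[
\frac{N_b}{\prod_lN_{b_l}}\ \in\ \frac{G_{w(b)}}{\prod_lG_{w(b_l)}}(y_b)\,H_b.
\]
The fraction on the right is a polynomial divisible by $y_b^{C\Lambda}$, by (\ref{gap}) and the
superadditivity of the $\bar\mu_r$. So the left side lies in $\mathcal{R}_b$, as required.

Let $\Sigma$ be given by Lemma \ref{interp}. The partition into singletons gives (a), the partition
into $b$ and singletons gives (b), and the congruence modulo $\p_{\hat1}$ gives (c). Averaging over
the colour-preserving permutations preserves all three properties. This proves the claim.

\medskip
\emph{Step 4: A linear functional.} We now use the duality between quotients of polynomial rings
and symmetric polynomials with conditions along diagonals, as in \cite{FS}. The lower coefficients
of $g_s$ are nilpotent, so we may choose $K>\deg\Sigma$ such that every $g_s$ divides $z^{K-1}$. Let
$R[f]$ be the polynomial ring on variables $f_{t,k}$, where $t\in T$ and $1\leq k<K$. Give $f_{t,k}$
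the multidegree $\mathbf{e}_t$, and put
\[
\bar f_t(z)=\sum_{k=1}^{K-1}f_{t,k}z^k,\qquad f_t(z)=z^K+\bar f_t(z).
\]
Division with remainder by $g_s$ gives
\[
\prod_tf_t^{m_{ts}}=g_sh_s+\rho_s,\qquad\qquad\prod_t\bar f_t^{\,m_{ts}}=g_s\bar h_s+\rho_s.
\]
The two left sides differ by a multiple of $zg_s$. So the remainders are indeed the same, and
$h_s(0)=\bar h_s(0)$. The coefficients of $\rho_s$ and $\bar h_s$ have multidegree $m\mathbf{e}_s$.
Let $\mathcal{J}\subseteq R[f]$ be the ideal generated by the coefficients of all the $\rho_s$.

By (a) and the symmetry of $\Sigma$, there is an $R$-linear map $\lambda:R[f]\to R$ which vanishes in
all multidegrees other than $d$ and satisfies, coefficientwise,
\[
\lambda\Big(\prod_{i\in I}\bar f_{t(i)}(x_i)\Big)=\Sigma.
\]
Being $R$-linear, $\lambda$ commutes with division with remainder by $g_s$. Property (b) therefore
says that $\lambda\big(\rho_s(z)\prod_{i\notin b}\bar f_{t(i)}(x_i)\big)=0$ when $w(b)=m\mathbf{e}_s$.
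Every monomial of multidegree $d-m\mathbf{e}_s$ is a coefficient of
$\prod_{i\notin b}\bar f_{t(i)}(x_i)$, so $\lambda(\mathcal{J})=0$. Property (c) now reads
\[
\prod_sg_s^{\nu_s}\cdot\lambda\Big(\prod_s\bar h_s^{\nu_s}\Big)=\prod_sg_s^{\nu_s}.
\]
Cancelling the monic factor and setting $z=0$, we find that $\lambda(\prod_sh_s(0)^{\nu_s})=1$. In
particular, if $\omega\in R$ is the orientation class of $P$, then
\begin{equation}\label{nonzero}
\omega\prod_sh_s(0)^{\nu_s}\notin\mathcal{J}.
\end{equation}

\medskip
\emph{Step 5: The fibre bundle.} Let $\mathcal{G}$ be the product, indexed by $T$, of copies of the
Grassmannian of $(K-1)$-planes in a complex vector space of large dimension. Let $W_t^+$ be the sum of
$\underline{\C}$ and the $t$th tautological bundle, and identify its Chern polynomial with $f_t$. We
take the dimension so large that $\mathrm{H}^*(P\times\mathcal{G})$ agrees with $R[f]$ up to the
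cohomological degree of the element in (\ref{nonzero}). The bundle $E_s=\bigoplus_tm_{ts}W_t^+$ has
rank at least $K>\rank V_s$. Let $\mathcal{E}_0\to P\times\mathcal{G}$ be the bundle of families of
isometries $(V_s\to E_s)_{s\in S}$. Its fibre is a product of complex Stiefel manifolds, and
$\mathcal{E}_0$ is a closed, simply connected manifold. Over $\mathcal{E}_0$ we have
$E_s\cong V_s\oplus L_s$, where $L_s$ has Chern polynomial $h_s$.

The space $P\times\mathcal{G}$ is formal (\cite{DGMS}). So the standard Sullivan model of a Stiefel
bundle (see \cite[\S15]{FHT}) computes $\mathrm{H}^*(\mathcal{E}_0)$ as the cohomology of the Koszul
complex over $\mathrm{H}^*(P\times\mathcal{G})$ on the classes
\[
c_k(E_s-V_s),\qquad s\in S,\quad \rank E_s-\rank V_s<k\leq\rank E_s.
\]
These classes therefore generate the kernel of
$\mathrm{H}^*(P\times\mathcal{G})\to\mathrm{H}^*(\mathcal{E}_0)$. They are the coefficients of
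$z^{-1},\ldots,z^{-\deg g_s}$ in the expansion of $\rho_s/g_s$, so they generate $\mathcal{J}$. Put
$\varepsilon=\prod_se(L_s)^{\nu_s}$. By (\ref{nonzero}), $\omega\varepsilon\neq0$ in
$\mathrm{H}^*(\mathcal{E}_0)$.

By Poincar\'e duality there is a class $\zeta$ of complementary degree with
$\int_{\mathcal{E}_0}\omega\varepsilon\zeta=1$. Equivalently, the integral of $\varepsilon\zeta$ along
the fibres of $\mathcal{E}_0\to P$ is $1\in\mathrm{H}^0(P)$. Let $p:\mathcal{E}\to X^M$ be the pull-back
of $\mathcal{E}_0\to P$, and pull back the $W_t^+$, the $L_s$ and $\zeta$ to $\mathcal{E}$. Then (i)
holds. Integration along the fibres is natural, so the projection formula gives
$p_!(p^*(u)\varepsilon\zeta)=\pm u$ for homogeneous $u\in\mathrm{H}^*(X^M,Y)$. This proves (ii).
\end{proof}

\section{The construction of $B_n$}

Fix a stably finite classifiable algebra $A$. We first choose a convenient inductive system for it.
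Write $A=\lim A_j^0$ as in Theorem \ref{range}. By \cite{JS}, $\JS\cong\JS^{\otimes\infty}$, and $\JS$ is
the limit of an increasing sequence of dimension drop algebras
$Z_j\subseteq\mathrm{C}([0,1],\mathrm{M}_{N_j})$ without characters, where $N_j\to\infty$. Put
\[
A_j=A_j^0\otimes Z_j^{\otimes j},
\]
with the evident injective connecting maps $\phi_{k,j}:A_j\to A_k$. The limit is
$A\otimes\JS^{\otimes\infty}\cong A$. Each $A_j$ is a cell algebra with cells of dimension at most
$j+3$ and irreducible representations of dimension at least $2^j$, so $\sr(A_j)\leq2$. For $k>j$ the
map $\phi_{k,j}$ extends to an embedding $A_j\otimes Z_k\to A_k$.

\begin{lms}\label{brat}
There are non-empty sets $\{\sigma_s\ |\ s\in S_j\}$ of vertices of $A_j$, and $S_k\times S_j$ matrices
$m^{k,j}$ over $\Z_+$ satisfying $m^{l,k}m^{k,j}=m^{l,j}$, such that
\[
\sigma_t\phi_{k,j}\simeq\bigoplus_{s\in S_j}m^{k,j}_{ts}\sigma_s\quad(t\in S_k),\qquad\text{and}\qquad
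\lim_{k\to\infty}\min_{t,s}m^{k,j}_{ts}=\infty\quad\text{for each }j.
\]
\end{lms}

\begin{proof}
Write $d_s=\dim\sigma_s$. For each vertex $\sigma$ of $A_{j+1}$, use (C1) to choose a direct sum of
vertices of $A_j$ homotopic to $\sigma\phi_{j+1,j}$. The multiplicities form the Bratteli diagram of a
unital AF algebra. Take a simple quotient of this algebra, and let $S_j$ index the vertices which
survive in it. Every predecessor of a surviving vertex survives, which gives the required homotopies.
By simplicity, all entries of $m^{k,j}$ are positive for some $k$. For $l\geq k$ and $u\in S_l$ we then
have $m^{l,j}_{us}\geq\sum_tm^{l,k}_{ut}\geq d_u/\max_{t\in S_k}d_t$, and $d_u\geq2^l$.
\end{proof}

Put $d^j=(d_s)_{s\in S_j}$, so that $m^{k,j}d^j=d^k$. Until the inductive system is assembled, $n$
denotes a positive integer. Call $j'\geq j$ \emph{$(j,n)$-stable} if for every $k\geq j'$ we have
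$\ker m^{k,j}=\ker m^{j',j}$ and
\[
m^{k,j}c'\leq m^{k,j}c\leq nd^k\quad\Longrightarrow\quad m^{j',j}c'\leq m^{j',j}c\qquad(c,c'\in\Z_+^{S_j}).
\]

\begin{lms}
Every sufficiently large $j'$ is $(j,n)$-stable.
\end{lms}

\begin{proof}
The kernels increase with $k$, and so are eventually constant. Choose $k_0$ such that $m^{k_0,j}$ has
positive entries, and let $\bar d$ be the largest entry of $d^{k_0}$. For $c\in\Z_+^{S_j}$ we have
$m^{k,j}c\geq(|c|/\bar d)d^k$ for $k=k_0$, and hence for all $k\geq k_0$. So if $m^{k,j}c\leq nd^k$ for
some $k$, then $|c|\leq n\bar d$. Only finitely many pairs $(c,c')$ are therefore involved. For each of
them, the inequality $m^{k,j}c'\leq m^{k,j}c$ holds either for no $k$ or for all large $k$.
\end{proof}

An \emph{$n$-model} of $A_j$ is a homomorphism
\[
\psi=\bigoplus_{r\in S_{j'}}\sigma_r\phi_{j',j}\otimes1_{W_r}:A_j\to\End(V),\qquad
V=\bigoplus_{r\in S_{j'}}\C^{d_r}\otimes W_r,
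\]
where $j'$ is $(j,n)$-stable, the $W_r$ are bundles containing $\underline{\C}$ over a finite CW complex
$X$, and $\dim X\leq2n\rank V$.

Every $A_j$ has an $n$-model for which $\End(V)^n$ contains an obstructed element. Take a stable $j'$,
put $V_0=\bigoplus_r\C^{d_r}$, let $X$ be the ball of radius two in $V_0^n$, and let
$W_r=\underline{\C}$. For a unit vector $v\in V_0$, put $a(x)=xv^*$. Then $av$ is the identity section,
whose relative Euler class generates $\mathrm{H}^*(X,\partial X)$. We call this an \emph{initial} model.

Our \emph{building blocks} are mapping cylinders. Given a finite set $\mathcal{N}$ of positive integers
and an $n$-model $\psi_n:A_j\to\End(V_n)$ for each $n\in\mathcal{N}$, put
\[
D=\Big\{(a,(f_n))\in A_j\oplus\bigoplus_{n\in\mathcal{N}}\mathrm{C}([0,1],\End(V_n))\ \Big|\
f_n(0)=\psi_n(a)\text{ for all }n\Big\}.
\]
Let $q:D\to A_j$ be the first co-ordinate, and let $\kappa:A_j\to D$ be given by constant paths. Then
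$q\kappa=\mathrm{id}$ and $\kappa q\simeq\mathrm{id}$. The map $\ev_n:D\to\End(V_n)$ given by $f_n(1)$ is
surjective, and is homotopic to $\psi_nq$. An irreducible representation of $D$ either factors through
$q$, or is the evaluation of some $f_n$ at a time in $(0,1]$ and a point of the base space.

The next two lemmas provide the two kinds of component of a connecting map.

\begin{lms}\label{core}
Let $D$ be a building block over $A_j$, let $\mathcal{F}\subseteq D\setminus\{0\}$ be finite, and let
$\epsilon>0$. There are $k>j$ and a homomorphism $\iota:D\to A_k$ such that $\iota\simeq\phi_{k,j}q$, the
element $\iota(b)$ is full for every $b\in\mathcal{F}$, and $\|\tau\iota-\tau\phi_{k,j}q\|\leq\epsilon$ for
every $\tau\in\mathrm{T}A_k$.
\end{lms}

\begin{proof}
Let $b\in\mathcal{F}$. We claim that, for all large $l$, the map $\phi_{l,j}q$ is homotopic to a
homomorphism which does not annihilate $b$. This is clear if $q(b)\neq0$. Otherwise $\rho(b)\neq0$ for some
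point evaluation $\rho$. Moving the time to $0$ and using Lemma \ref{brat}, we see that $\rho$ is homotopic
to a direct sum of representations $\sigma_sq$ with $s\in S_j$. So for large $l$ and $u\in S_l$, the
representation $\sigma_u\phi_{l,j}q$ is homotopic to one which contains $\rho$. The claim follows from (C2).

Fix $l$ large enough for all $b\in\mathcal{F}$, and run each of these homotopies forwards and then
backwards. This gives a null-homotopic loop of homomorphisms $H_y:D\to A_l$, $y\in[0,1]$, based at
$\phi_{l,j}q$, such that no element of $\mathcal{F}$ is annihilated by every $H_y$. Choose $k>l$ with
$2/N_k\leq\epsilon$, let $e_{11}\in\mathrm{M}_{N_k}$ be a minimal projection, and define
$\iota_0:D\to A_l\otimes Z_k$ by
\[
\iota_0(b)(y)=H_y(b)\otimes e_{11}+\phi_{l,j}q(b)\otimes(1-e_{11}).
\]
The values at the endpoints lie in $A_l\otimes1$, so this is well defined. The map $\iota_0$ is homotopic to
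$\phi_{l,j}q\otimes1$ and annihilates no element of $\mathcal{F}$. The compositions of these two maps with
any tracial state differ in norm by at most $2/N_k$. Compose $\iota_0$ with the embedding
$A_l\otimes Z_k\to A_k$. Since $A$ is simple and unital, the images of the elements of $\mathcal{F}$ become
full on composing with a further connecting map.
\end{proof}

\begin{lms}\label{step}
Let $D$, $\iota$ and $\epsilon$ be as in Lemma \ref{core}. Let $n\in\mathcal{N}$, and let $a\in D^n$ be such
that $\ev_n(a)$ is obstructed. There are an $n$-model $\psi^+:A_k\to\End(V^+)$ and a homotopy
$\Theta_y:D\to\End(V^+)$, $y\in[0,1]$, such that:
\begin{itemize}
\item[\rm(i)] $\Theta_0=\psi^+\iota$, and $\Theta_1(a)$ is obstructed;
\item[\rm(ii)] there is a decomposition $V^+=V'\oplus V''$, invariant under $\psi^+$ and all the $\Theta_y$,
such that $\rank V'\leq\epsilon\rank V''$ and $\Theta_y=\psi^+\iota$ on $V''$ for all $y$.
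\end{itemize}
\end{lms}

\begin{proof}
Let $j'$, $X$, $W_r$ and $V$ be the data of the model $\psi_n$. Choose a $(k,n)$-stable index $k'\geq j'$ such
that $m^{k',j}$ has positive entries. Since $j'$ is $(j,n)$-stable, Proposition \ref{complete} applies with
\[
m^0=m^{j',j},\qquad m=m^{k',j},\qquad\nu=nd^j.
\]
Let $M$, $p:\mathcal{E}\to X^M$, $W_t^+$ and $L_s$ be as provided there. Put
\[
V'=\bigoplus_{t\in S_{k'}}\C^{d_t}\otimes W_t^+,\qquad
\psi'=\bigoplus_{t\in S_{k'}}\sigma_t\phi_{k',k}\otimes1_{W_t^+}.
\]
Write $\C^{d_t}=\bigoplus_sm_{ts}\C^{d_s}$ and $\C^{d_r}=\bigoplus_sm^0_{rs}\C^{d_s}$. Part (i) of the
proposition gives unitary identifications
\[
V'\cong\bigoplus_{s\in S_j}\C^{d_s}\otimes\Big(\bigoplus_tm_{ts}W_t^+\Big)
\cong\bigoplus_{l=1}^Mp_l^*V\ \oplus\ \bigoplus_{s\in S_j}\C^{d_s}\otimes L_s.
\]
With these identifications, and using Lemma \ref{brat} for the second and third homotopies, we have
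\begin{align*}
\psi'\iota\ \simeq\ \psi'\phi_{k,j}q\ \simeq\ \bigoplus_s\sigma_sq\otimes1
&\ \simeq\ \bigoplus_lp_l^*(\psi_nq)\oplus\bigoplus_s\sigma_sq\otimes1_{L_s}\\
&\ \simeq\ \bigoplus_lp_l^*(\ev_n)\oplus\bigoplus_s\sigma_sq\otimes1_{L_s}.
\end{align*}

Fix $t_0\in S_{k'}$ and an integer $N\geq\epsilon^{-1}\rank V'$. Let $\xi$ be the tautological line bundle over
$\C\mathrm{P}^{nNd_{t_0}}$. Over $\mathcal{E}\times\C\mathrm{P}^{nNd_{t_0}}$, replace $W^+_{t_0}$ by
$W^+_{t_0}\oplus N\xi$. This adds the summand $V''=\C^{d_{t_0}}\otimes N\xi$ to $V'$, and defines $V^+$ and
$\psi^+$. Let $\Theta_y$ be the homotopy above on $V'$, and the constant homotopy $\psi^+\iota$ on $V''$. Then
(ii) holds.

Let $Y$ and $v$ witness that $\ev_n(a)$ is obstructed, and let $u\in\mathrm{H}^*(X,Y)$ be the relative Euler
class. Let $Y_M\subseteq X^M$ be the subcomplex on which at least one co-ordinate lies in $Y$. Put
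$\chi=\|\ev_n(a)v\|^2$. For $h>0$ define positive functions $\lambda_l$ on $X^M$ by
\[
\lambda_l(x)^2=\frac{\exp(h\chi(x_l))}{\sum_{l'}\exp(h\chi(x_{l'}))}.
\]
Then $v^+=\bigoplus_l\lambda_l\,p_l^*v$ is a unit section of $V^+$, and
$\|\Theta_1(a)v^+\|^2=\sum_l\lambda_l^2\chi(x_l)$. As $h\to\infty$ this converges uniformly to
$\max_l\chi(x_l)$. So for large $h$ it exceeds $1$ everywhere over $Y_M$. The $\lambda_l$ can be deformed to
$1$ without creating a zero of the section over $Y_M$. Relative to the preimage of $Y_M$, we therefore have
\[
e(nV^+,\Theta_1(a)v^+)=\Big(p^*(u^{\times M})\prod_se(L_s)^{nd_s}\Big)\times e(\xi)^{nNd_{t_0}}.
\]
This class is non-zero by Proposition \ref{complete}(ii) and the K\"unneth theorem.

It remains to reduce the dimension of the base. The class has degree $2n\rank V^+$, and pairs non-trivially
with some singular relative cycle. That cycle is carried by a map from a finite CW pair $(X^+,Y^+)$ of
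dimension $2n\rank V^+$. Pull everything back along this map. Then $\psi^+$ is an $n$-model, and
$\Theta_1(a)$ is obstructed.
\end{proof}

We now assemble the inductive system. Let $n\in\{1,2,\ldots,\infty\}$ be as in Theorem \ref{main}. Put
$\mathcal{N}_i=\{n\}$ if $n$ is finite, and $\mathcal{N}_i=\{1,\ldots,i\}$ if $n=\infty$. We construct building
blocks $D_i$ over $A_{j_i}$, with index sets $\mathcal{N}_i$ and maps $q_i$ and $\kappa_i$, together with
homomorphisms $\theta_i:D_i\to D_{i+1}$. Write $\theta_{l,i}:D_i\to D_l$ for the compositions, and put
$\phi_i=\phi_{j_{i+1},j_i}$. For each $n'\in\mathcal{N}_i$ we also construct $a_{i,n'}\in D_i^{n'}$ such that
$\ev_{n'}(a_{i,n'})$ is obstructed.

Let $D_1$ be given by an initial model of $A_1$, and let $a_{1,n'}$ be any lift of its obstructed element.
Once $D_i$ is constructed, choose a dense sequence $(b_{i,l})_l$ in its positive cone. Let $\mathcal{F}_i$
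consist of the non-zero elements among
\[
\big(\theta_{i,i'}(b_{i',l})-\tfrac12\big)_+,\qquad i',l\leq i.
\]
Apply Lemma \ref{core} to $D_i$ and $\mathcal{F}_i$, with $\epsilon=2^{-i}/3$, to obtain $j_{i+1}=k$ and
$\iota$. For each $n'\in\mathcal{N}_i$, apply Lemma \ref{step} to $a_{i,n'}$ to obtain a model $\psi^+_{n'}$ and
a homotopy $\Theta^{n'}$. For $n'\in\mathcal{N}_{i+1}\setminus\mathcal{N}_i$, let $\psi^+_{n'}$ be an initial model
of $A_k$, and let $\Theta^{n'}$ be the constant homotopy $\psi^+_{n'}\iota$. In this case Lemma \ref{step}(ii)
holds with $V'=0$. Let $D_{i+1}$ be the building block given by these models, and put
\[
\theta_i(b)=\big(\iota(b),\ (y\mapsto\Theta^{n'}_y(b))_{n'\in\mathcal{N}_{i+1}}\big).
\]
Put $a_{i+1,n'}=\theta_i(a_{i,n'})$ for $n'\in\mathcal{N}_i$. For a new index $n'$, let $a_{i+1,n'}$ lift the
obstructed element of the initial model.

The maps $\theta_i$ have the following properties.
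\begin{itemize}
\item[(P1)] $q_{i+1}\theta_i\simeq\phi_iq_i$.
\item[(P2)] $\theta_i(b)$ is full in $D_{i+1}$ for every $b\in\mathcal{F}_i$.
\item[(P3)] $\|\tau\theta_i-\tau\kappa_{i+1}\phi_iq_i\|\leq2^{-i}$ for every $\tau\in\mathrm{T}D_{i+1}$.
\end{itemize}
Indeed, $q_{i+1}\theta_i=\iota$, which gives (P1). Let $\rho$ be an irreducible representation of $D_{i+1}$. By
Lemma \ref{step}(ii), $\rho\theta_i$ contains the composition of $\iota$ with a non-zero representation of
$A_k$, which gives (P2). If $\tau$ is the normalised trace of $\rho$, the same statement shows that
$\|\tau\theta_i-\tau\kappa_{i+1}\iota\|\leq2\epsilon$. With Lemma \ref{core}, this gives (P3) for such $\tau$.
These traces have dense convex hull in $\mathrm{T}D_{i+1}$, so (P3) holds in general.

Define
\[
B_n=\lim\,(D_i,\theta_i).
\]
This is a separable, unital ASH algebra. In particular, it is nuclear and stably finite, and it satisfies the
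UCT.

\section{The main result}

Theorem \ref{main} will follow from three lemmas. They show that $B_n$ is simple (Lemma \ref{simple}), compute
its stable rank (Lemma \ref{srank}), and identify its invariants (Lemma \ref{inv}).

\begin{lms}\label{simple}
$B_n$ is simple.
\end{lms}

\begin{proof}
Let $J$ be a non-zero closed ideal, and let $b\in J$ be positive of norm one. Choose $i$ and $l$ with
$\|\theta_{\infty,i}(b_{i,l})-b\|<1/2$. Then $(\theta_{\infty,i}(b_{i,l})-1/2)_+$ is a non-zero element of $J$. It
is the image of an element of $\mathcal{F}_{\max(i,l)}$, so it is full by (P2). Hence $J=B_n$.
\end{proof}

\begin{lms}\label{srank}
$\sr(B_n)=n+1$.
\end{lms}

\begin{proof}
Let $n'\in\mathcal{N}_i$, and suppose that $\theta_{\infty,i}(a_{i,n'})$ is at distance less than $1$ from
$\Lg_{n'}(B_n)$. Then $a_{l,n'}$ is at distance less than $1$ from $\Lg_{n'}(D_l)$ for some $l\geq i$. Applying
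$\ev_{n'}$ contradicts Lemma \ref{obst}. Thus $\sr(B_n)>n'$ for every $n'\in\bigcup_i\mathcal{N}_i$, and so
$\sr(B_n)\geq n+1$. This settles the case $n=\infty$.

Let $n$ be finite. The kernel of $q_i$ is homogeneous of degree $r=\rank V$, and its spectrum
$(0,1]\times X$ has dimension at most $2nr+1$. The quotient $A_{j_i}$ has a finite composition series with
homogeneous subquotients of degree at least $2^{j_i}$, whose spectra have dimension at most $j_i+3$. By Theorem
\ref{upper}, $\sr(D_i)\leq n+1$ for all $i$, and so $\sr(B_n)\leq n+1$.
\end{proof}

\begin{lms}\label{inv}
For every functor $\Phi$ as in Theorem \ref{main}, the maps $\Phi(q_i)$ induce an isomorphism
$\Phi(B_n)\cong\Phi(A)$. Moreover, $\Ell(B_n)\cong\Ell(A)$.
\end{lms}

\begin{proof}
Each $q_i$ is a homotopy equivalence, so each $\Phi(q_i)$ is an isomorphism. By (P1), these isomorphisms
intertwine the two inductive systems. This proves the first statement, which applies in particular to scaled,
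ordered $\mathrm{K}$-theory.

Put $\theta_i'=\kappa_{i+1}\phi_iq_i$. The maps $q_i$ identify $\lim(D_i,\theta_i')$ with $A$. So a tracial state
$\tau$ on $A$ is the same as a sequence $\tau_i\in\mathrm{T}D_i$ with $\tau_{i+1}\theta_i'=\tau_i$. By (P3),
$\|\tau_{l+1}\theta_l-\tau_l\|\leq2^{-l}$. Hence the limits
\[
\hat\tau_i=\lim_{l\to\infty}\tau_l\theta_{l,i}
\]
exist in norm, uniformly in $\tau$. They satisfy $\hat\tau_{i+1}\theta_i=\hat\tau_i$ and
$\|\hat\tau_i-\tau_i\|\leq2^{1-i}$. We obtain a continuous affine map $\tau\mapsto\hat\tau$ from $\mathrm{T}A$ to
$\mathrm{T}B_n$. Exchanging the roles of $\theta_i$ and $\theta_i'$ gives a map in the other direction, and the
last estimate shows that the two maps are mutually inverse.

Finally, $\theta_i\simeq\kappa_{i+1}q_{i+1}\theta_i\simeq\theta_i'$. So if $g$ is a projection in a matrix algebra
over $D_i$, then $\tau_l\theta_{l,i}(g)=\tau_i(g)$ for all $l\geq i$. It follows that
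$\hat\tau_i(g)=\tau(\phi_{\infty,j_i}q_i(g))$. The isomorphisms therefore respect the pairing between
$\mathrm{K}_0$ and traces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of the three lemmas, only the last sentence of the theorem remains to be proved. The algebra $B_n$ is
simple, unital and finite, and $\sr(B_n)>1$, so it is not $\JS$-stable (\cite{Ror}). Its $\mathrm{K}_0$-group is
weakly unperforated, so $\Ell(B_n\otimes\JS)\cong\Ell(B_n)\cong\Ell(A)$ by \cite{GJS}. Since $B_n\otimes\JS$ is
classifiable, it is isomorphic to $A$ by Theorem \ref{range}.
\end{proof}

We end with a consequence and a limitation. The algebra $B_n$ has the same Murray--von Neumann semigroup as
$A$, and the unitary groups of $\mathrm{M}_k(B_n)$ and $\mathrm{M}_k(A)$ have the same homotopy groups. In
particular, $B_n$ has cancellation of projections, so the phenomenon of \cite{T2} occurs for every admissible
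invariant and every stable rank greater than one. Since cancellation and real rank zero together imply stable
rank one (see \cite{T2}), no $B_n$ has real rank zero. Our examples therefore do not decide whether a simple,
stably finite $C^*$-algebra of real rank zero must have stable rank one.

\end{document}
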